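\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rk}{\mathrm{rk}_{\mathsf{psd}}}
\newcommand{\sosdeg}{\deg_{\mathsf{sos}}}
\newcommand{\tail}{\mathrm{tail}_k}
\newcommand{\corr}{\textup{\textsc{corr}}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\e}{\varepsilon}

\title{\bf A short proof of the lower bound on the size of\\
semidefinite programming relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}

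\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Lee, Raghavendra, and Steurer
that converts lower bounds on sum-of-squares degree into lower bounds on positive
semidefinite rank. The proof repeats a single step: average a psd factor over a
random block of coordinates, and split the resulting matrix $B$ as
$B^2+B(\Id-B)$. The first term is close to a low-degree square, by Parseval's
identity. The second is positive semidefinite with norm at most $1/4$, and is
handled by induction.

We recover the theorem in its full quantitative form, with better parameters. In
particular, spectrahedral lifts of the correlation polytope have size
$2^{\Omega(\sqrt n)}$. A variant of the induction determines the psd rank of the
matrices in the theorem up to logarithmic factors.
\end{abstract}

\tableofcontents

\section{Introduction}

Semidefinite programs (SDPs) underlie many of the best algorithms in
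combinatorial optimization, and one would like to know unconditionally what small
SDPs cannot do. Yannakakis \cite{Yan91} turned the corresponding question for
linear programs into a problem about factoring nonnegative matrices. The
semidefinite version of his framework appears in \cite{FMPTW12,GPT13}.

The first super-polynomial lower bounds for general SDPs and explicit problems are
due to Lee, Raghavendra, and Steurer \cite{LRS15}, following work on linear
programs in \cite{CLRS13}. Their main theorem says that if a function has no
low-degree sum-of-squares certificate, then a matrix built from it has large
positive semidefinite (psd) rank. They prove it by using quantum entropy
maximization to learn a low-degree substitute for a given factorization. Two
further methods appeared in 2026. OpenAI \cite{Ope26} proved an exponential lower
bound for the perfect matching polytope, and Kothari and Lin \cite{KL26} proved
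nearly exponential lower bounds for constraint satisfaction problems (CSPs).

Here we prove the main theorem of \cite{LRS15} from Parseval's identity, Markov's
inequality, and the fact that $0\le b(1-b)\le 1/4$ for $b\in[0,1]$. The plan of
removing a square and recursing on a smaller psd remainder is taken from
\cite{KL26}. What is new is a way to carry it out in one short induction.
Section~\ref{sec:main} compares the arguments.

\paragraph{Organization.}
The rest of this section states the results. The complete proof of the main
theorem consists of Lemma~\ref{lem:tail} together with
Sections~\ref{sec:reduction} and~\ref{sec:proof}, and it relies on no earlier
result about psd rank. Section~\ref{sec:sharp} sharpens the exponent.
Sections~\ref{sec:corr} and~\ref{sec:csp} give the applications to polytopes and
to CSPs.

\subsection{Lifts of polytopes}

A \emph{psd lift of size $r$} expresses a polytope as a linear image of an affine
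section of $\mathcal S_+^r$, the cone of real symmetric psd $r\times r$ matrices.
Let $\corr_n=\mathrm{conv}\{xx^T:x\in\bits^n\}$ be the correlation polytope.

\begin{theorem}\label{thm:corr}
Every psd lift of $\corr_n$ has size $2^{\Omega(\sqrt n)}$.
\end{theorem}

The bound in \cite[Thm.~1.1]{LRS15} is $2^{\Omega(n^{2/13})}$. The reductions of
\cite{DeS90,FMPTW12} turn Theorem~\ref{thm:corr} into the bound
$2^{\Omega(\sqrt n)}$ for the cut polytope, and $2^{\Omega(n^{1/4})}$ for the TSP
polytope and for the stable set polytopes of certain $n$-vertex graphs.

\subsection{Relaxations of constraint satisfaction problems}

Let $\Pi$ be a boolean CSP, and let $\Pi_n$ be its set of instances on $n$
variables. We identify an instance with the function $\inst\colon\bits^n\to[0,1]$
that gives the fraction of satisfied constraints. Fix $0\le s\le c\le1$. Following
\cite[\S1.2]{LRS15}, we model an SDP relaxation by a linear space $U$ of functions
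on $\bits^n$, and its size by $\dim U$. The space achieves a
\emph{$(c,s)$-approximation for $\Pi_n$} if, for every $\inst\in\Pi_n$ with
$\max\inst\le s$, there is a $c'\le c$ such that $c'-\inst$ is a sum of squares of
functions in $U$.

\begin{theorem}\label{thm:csp}
Suppose that $U$ achieves a $(c,s)$-approximation for $\Pi_n$.
\begin{enumerate}
\item[(a)] If, for some fixed $m,k\ge 1$, the polynomials of degree less than $k$
do not achieve a $(c,s)$-approximation for $\Pi_m$, then
$\dim U\ge\Omega(n^{k/2})$.
\item[(b)] If $\Pi$ is \textup{\textsc{max 3-sat}} and $7/8<s<c<1$, then
$\dim U\ge2^{\Omega(\sqrt n)}$.
\end{enumerate}
The implied constants are independent of $n$ and $U$.
\end{theorem}

Part (a) is the statement that constant-degree sum-of-squares relaxations are as
good as any SDPs of polynomial size \cite[Thm.~1.6]{LRS15}. Part (b) improves on
the quasi-polynomial bound of \cite{LRS15}. It is weaker than the bound
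$2^{\Omega(n/\log^2n)}$ of \cite{KL26}, which has a longer proof.

\subsection{Psd rank and sum-of-squares degree}\label{sec:main}

The \emph{psd rank} $\rk(M)$ of a nonnegative matrix $M$ is the least $r\ge 1$ for
which one can write $M_{ij}=\Tr(A_iQ_j)$ with $A_i,Q_j\in\mathcal S_+^r$. For
$f\colon\bits^m\to\R_+$, the \emph{sos degree} $\sosdeg(f)$ is the least $d$ such
that $f$ is a sum of squares of functions of degree at most $d/2$. It is always
even. A \emph{degree-$d$ pseudo-density} is a function $D\colon\bits^m\to\R$ with
$\E D=1$ and $\E Dg^2\ge0$ whenever $\deg g\le d/2$.

\paragraph{Main theorem.}
For $n\ge m\ge1$, define
\[
  M_n^f(S,x)=f(x_S),\qquad S\in\tbinom{[n]}{m},\quad x\in\bits^n,
\]
where $x_S$ lists the coordinates of $x$ in $S$ in increasing order.

\begin{theorem}[Sos degree and psd rank]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f\colon\bits^m\to\R_+$ be non-constant, with $\sosdeg(f)=d+2$.
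There is a constant $C_f>0$ such that for all $n\ge m$,
\[
  1+n^{1+d/2}\ \ge\ \rk(M_n^f)\ \ge\ C_f\,n^{(d+2)/4}.
\]
\item[(b)] Let $f\colon\bits^m\to[0,1]$, and let $D$ be a degree-$d$
pseudo-density with $\E Df\le-\e<0$. Put $k=\lfloor d/2\rfloor+1$. Then for all
$n\ge m$,
\[
  \rk(M_n^f)\ \ge\ \frac{\e}{8\|D\|_\infty}\left(\frac{n}{(k+1)m}\right)^{k/2}.
\]
\end{enumerate}
\end{theorem}

Part (a) implies the main theorem of \cite[Thm.~1.8]{LRS15}, where the lower bound
is $C(n/\log n)^{d/4}$. (Constant functions have psd rank one.) Part (b) implies
the quantitative form \cite[Thm.~3.8]{LRS15}, as we check in
Remark~\ref{rem:compare}. A few more lines show that the exponent in the upper
bound is the right one. We do not know of an earlier proof of this.

\begin{theorem}[Sharp exponent]\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}(a), there is a constant $C'_f>0$ such
that $\rk(M_n^f)\ge C'_f\,(n/\log n)^{1+d/2}$ for all $n\ge\max(m,2)$.
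\end{theorem}

\paragraph{Relation to earlier proofs.}
The argument of \cite{LRS15} rescales the factorization by a consequence of John's
theorem \cite{BDP15}. It then replaces one factor by a Gibbs state, using the
variational principle for quantum entropy, and approximates the matrix exponential
by a polynomial. Finally it lowers the degree by a random restriction. From that
proof we keep two ideas: making the row factors average to the identity, and
splitting a Fourier expansion according to its degree inside $S$.

The closest work is \cite{KL26}. After the same kind of rescaling, Kothari and Lin
apply the noise operator $T_\rho$ to the column factor $Q$. They construct a
rectangular factorization $T_\rho Q=GG^T$ in which $G$ has small Fourier moments.
Their overview \cite[\S1.2]{KL26} sketches a basic version, which suffices for
bounds of the form $2^{\Omega(\sqrt n)}$. It writes $T_\sigma Q$ as
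$(T_\sigma Q^{1/2})^2$ plus a variance whose norm is four times smaller than that
of $Q$, recurses on the variance along a schedule of noise rates, and concatenates
noise-shifted copies of all the squares. Their full proof uses a multi-scale
refinement. The resulting theorem \cite[Thm.~1.10]{KL26} needs a pseudo-density
that is negative on $T_\rho f$, and as stated it has exponent about $d/8$ for
fixed $f$.

We make three changes to that outline.
\begin{itemize}
\item We average out coordinates outside $S$ instead of adding noise. This leaves
$f$ unchanged and produces a smaller instance of the same problem, so the
recursion becomes an induction on the number of variables.
\item We square the averaged factor itself. Its Fourier coefficients are simply
those of $Q$ that survive the averaging. The variance is replaced by
$B(\Id-B)$.
\item We track one sublinear function of each row, so no factorization is
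assembled and no Fourier moments are estimated.
\end{itemize}
In addition, Markov's inequality takes the place of John's theorem.

Writing an averaged factor as an exact sum of squares with little high-degree
weight is also the strategy of \cite{Ope26}. There it is achieved with an
orthogonal splitting lemma and a fourth-order potential. Iterating
$B\mapsto B-B^2$ to expand a positive contraction as a sum of squares is a
classical device of Riesz; see \cite{RS55}.

\section{Proof overview and setup}

\subsection{Preliminaries}

Expectations are with respect to uniform distributions, and
$\|g\|_2^2=\E g^2$. For a finite set $V$ and $\alpha\subseteq V$, let
$\chi_\alpha(x)=\prod_{i\in\alpha}(-1)^{x_i}$. A real- or matrix-valued function
on $\bits^V$ has the Fourier expansion $Q=\sum_\alpha\hat Q(\alpha)\chi_\alpha$,
and Parseval's identity reads
$\E_x\|Q(x)\|_F^2=\sum_\alpha\|\hat Q(\alpha)\|_F^2$. Averaging $Q$ over the
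coordinates in a set $T$ deletes the terms with $\alpha\cap T\ne\emptyset$ and
keeps the others. We write
$g^{\ge k}=\sum_{|\alpha|\ge k}\hat g(\alpha)\chi_\alpha$.

We will use the following standard observation twice:
\begin{equation}\label{eq:subspace}
  \text{if every row of $M$ is a sum of squares from a space $U\neq\{0\}$, then }
  \rk(M)\le\dim U.
\end{equation}
Indeed, let $v(x)$ be the vector of values at column $x$ of a basis of $U$. A row
$\sum_j\langle a_j,v(x)\rangle^2$ equals $\Tr(A\,v(x)v(x)^T)$ with
$A=\sum_ja_ja_j^T$.

\subsection{Tails, averaging, and squares}

The next quantity measures how far a function is from having a low-degree
certificate.

\begin{definition}
For $h\colon\bits^m\to\R_+$ and an integer $k\ge1$, let
\[
  \tail(h)=\inf\Big\{\sum_i\|g_i^{\ge k}\|_2^2\ :\ h=\sum_ig_i^2\Big\},
\]
where the infimum is over finite lists of functions $g_i\colon\bits^m\to\R$.
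\end{definition}

Taking the single function $\sqrt h$ shows that $\tail(h)\le\E h$. Scaling and
joining lists shows that $\tail$ is \emph{sublinear}: we have
$\tail(ah)=a\,\tail(h)$ for $a\ge0$, and $\tail(h+h')\le\tail(h)+\tail(h')$.

\begin{lemma}\label{lem:tail}
Let $h\colon\bits^m\to\R_+$.
\begin{enumerate}
\item[(a)] If $\sosdeg(h)\ge2k$, then $\tail(h)>0$.
\item[(b)] If $\E Dg^2\ge0$ whenever $\deg g<k$, then
$-\E Dh\le2\|D\|_\infty\sqrt{\tail(h)\cdot\E h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cost of a list is a linear function of its Gram matrix
$G=\sum_i\hat g_i\hat g_i^T$. These matrices are exactly the psd solutions of
$\sum_{\alpha,\beta}G_{\alpha\beta}\chi_\alpha\chi_\beta=h$. They all have trace
$\E h$, so they form a compact set and the infimum is attained. A list of cost
zero would give $\sosdeg(h)\le2k-2$.

(b) Given $g$, put $v=g^{\ge k}$ and $u=g-v$. Then $g^2=u^2+v(u+g)$, with
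$\E Du^2\ge0$ and $\|u\|_2\le\|g\|_2$. Hence
$-\E Dg^2\le2\|D\|_\infty\|v\|_2\|g\|_2$. Sum this over a list for $h$ and apply
Cauchy--Schwarz.
\end{proof}

\paragraph{The idea.}
Suppose that $f(x_S)=\Tr(A_SQ(x))$ with $0\preceq Q\preceq\Id$. We want to show
that $\tail(f)$ is small. The left side ignores the coordinates outside $S$, so we
may replace $Q$ by its average $B$ over a random set $T$ disjoint from $S$. When
$T$ is much larger than $S$, a character that meets $S$ in $k$ places is very
likely to meet $T$, and is then deleted. Thus $B$ nearly has degree less than $k$
in the variables of $S$, and $B^2$ contributes little to the tail. The difference
$B-B^2$ lies between $0$ and $\frac14\Id$. It poses the same problem on fewer
coordinates, and the factor $\frac14$ pays for the coordinates that were lost.

\section{From sum-of-squares degree to psd rank}

\subsection{Degree reduction}\label{sec:reduction}

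Fix positive integers $k,r$ and $n\ge m$. Fix also symmetric $r\times r$ matrices
$P_S$, for $S\in\binom{[n]}m$, with $0\preceq P_S\preceq\Id$. Let $V\subseteq[n]$
with $|V|\ge m$. A \emph{contraction on $V$} is a map
$Q\colon\bits^V\to\mathcal S_+^r$ with $Q(x)\preceq\Id$ for all $x$. For such a
map, define
\[
  h_{S,Q}(z)=\E_x\big[\Tr(P_SQ(x))\ \big|\ x_S=z\big]\quad(z\in\bits^m),
  \qquad
  \Delta(Q)=\E_{S\in\binom Vm}\tail(h_{S,Q}).
\]
Since $0\le h_{S,Q}\le r$, we always have $\Delta(Q)\le r$.

\begin{theorem}\label{thm:reduction}
Every contraction $Q$ on $V$ satisfies
$\displaystyle\Delta(Q)\le4r\left(\frac{(k+1)m}{|V|}\right)^k$.
\end{theorem}

The theorem follows by iterating one inequality.

\begin{lemma}\label{lem:step}
Let $Q$ be a contraction on $V$, and let $0\le t\le|V|-m$ be an integer. For
$T\in\binom Vt$, let $B_T$ be the average of $Q$ over the coordinates in $T$, and
put $Q_T=4B_T(\Id-B_T)$. Then $Q_T$ is a contraction on $V\setminus T$, and
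\[
  \Delta(Q)\ \le\ \Big(\frac m{m+t}\Big)^k\,\E_x\Tr Q(x)^2
  \ +\ \frac14\,\E_T\Delta(Q_T).
\]
\end{lemma}

\begin{proof}
The eigenvalues of $B_T(x)$ lie in $[0,1]$, and $b\mapsto4b(1-b)$ maps this
interval into itself. So $Q_T$ is a contraction.

Choose a uniformly random pair of disjoint sets $S,T\subseteq V$ of sizes $m$ and
$t$. Because $T$ avoids $S$ and $B_T=B_T^2+\frac14Q_T$, we have
\[
  h_{S,Q}=h_{S,B_T}=h_{S,B_T^2}+\tfrac14h_{S,Q_T}.
\]
Given $T$, the set $S$ is uniform in $\binom{V\setminus T}m$. Sublinearity
therefore gives
\begin{equation}\label{eq:split}
  \Delta(Q)\le\E_{S,T}\tail(h_{S,B_T^2})+\frac14\,\E_T\Delta(Q_T).
\end{equation}

To bound the first term, let $y$ range over assignments to
$V\setminus(S\cup T)$. Then
\[
  h_{S,B_T^2}(z)=\E_y\big\|P_S^{1/2}B_T(z,y)\big\|_F^2 .
\]
This is a sum of squares of functions of $z$, one for each $y$ and each matrix
entry. We compute its cost by Parseval's identity, and then use $P_S\preceq\Id$:
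\begin{equation}\label{eq:square}
  \tail(h_{S,B_T^2})
  \ \le\sum_{|\alpha\cap S|\ge k}\big\|P_S^{1/2}\hat B_T(\alpha)\big\|_F^2
  \ \le\sum_{\substack{|\alpha\cap S|\ge k\\ \alpha\cap T=\emptyset}}
       \|\hat Q(\alpha)\|_F^2 .
\end{equation}

Now fix $\alpha\subseteq V$ and condition on $W=S\cup T$, so that $S$ is a uniform
$m$-subset of a set of size $m+t$. For $\alpha$ to appear in the last sum, the set
$\alpha\cap W$ must have at least $k$ elements, all of them in $S$. This has
probability at most $(m/(m+t))^k$. The expectation of \eqref{eq:square} is
therefore at most
\[
  \Big(\frac m{m+t}\Big)^k\sum_\alpha\|\hat Q(\alpha)\|_F^2
  =\Big(\frac m{m+t}\Big)^k\,\E_x\Tr Q(x)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We use induction on $\nu=|V|$. Put $p=((k+1)m/\nu)^k$. If $\nu\le(k+1)m$, then
$\Delta(Q)\le r\le4rp$. Otherwise let $t=\lfloor\nu/(k+1)\rfloor\ge1$, so that
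\[
  m+t\ge\frac\nu{k+1}
  \qquad\text{and}\qquad
  \nu-t\ge\frac{k\nu}{k+1}\ge m .
\]
By Lemma~\ref{lem:step}, the bound $\Tr Q(x)^2\le r$, and the inductive hypothesis,
\[
  \Delta(Q)\ \le\ rp+\frac14\cdot4r\Big(1+\frac1k\Big)^kp
  \ \le\ (1+e)\,rp\ \le\ 4rp.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both parts $f\ne0$, and after scaling in part (a) we may assume $f\le1$. In
both parts let $k=\lfloor d/2\rfloor+1$. Take a factorization
$f(x_S)=\Tr(A_SQ(x))$ of size $r=\rk(M_n^f)$.

The matrix $\bar A=\E_SA_S$ is invertible. Otherwise every $A_S$ would vanish on
its kernel, and compressing to the orthogonal complement would give a smaller
factorization. Replacing $A_S$ by $\bar A^{-1/2}A_S\bar A^{-1/2}$ and $Q(x)$ by
$\bar A^{1/2}Q(x)\bar A^{1/2}$, we may assume that $\E_SA_S=\Id$. Then
\[
  \Tr Q(x)=\E_Sf(x_S)\le1
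  \qquad\text{and}\qquad
  \E_S\Tr A_S=r .
\]
So $Q$ is a contraction on $[n]$, and by Markov's inequality at least half of the
sets $S$ have $\Tr A_S\le2r$. Put $P_S=A_S/(2r)$ for these sets, and $P_S=0$ for
the rest. Then $0\preceq P_S\preceq\Id$, and $h_{S,Q}=f/(2r)$ for at least half of
the sets. Hence
\begin{equation}\label{eq:lower}
  \Delta(Q)\ge\frac{\tail(f)}{4r}.
\end{equation}
Comparing this with Theorem~\ref{thm:reduction} gives
\begin{equation}\label{eq:main}
  \rk(M_n^f)\ \ge\ \frac{\sqrt{\tail(f)}}4\left(\frac n{(k+1)m}\right)^{k/2}.
\end{equation}

In part (a) we have $\sosdeg(f)=2k$, so $\tail(f)>0$ by Lemma~\ref{lem:tail}(a).
In part (b), Lemma~\ref{lem:tail}(b) gives
$\sqrt{\tail(f)}\ge\e/(2\|D\|_\infty)$. This proves both lower bounds.

For the upper bound in (a), every row of $M_n^f$ is a sum of squares of
polynomials of degree at most $k$. These form a space of dimension
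$\sum_{i\le k}\binom ni\le1+n^k$, and \eqref{eq:subspace} applies.
\end{proof}

\begin{remark}\label{rem:compare}
In the setting of part (b), let $d\ge1$, $n\ge2m$, and $\delta=\e/\|D\|_\infty$.
The bound of \cite[Thm.~3.8]{LRS15} is
\[
  r\ \ge\ \Big(\frac{c\,\delta n}{dm^2\log n}\Big)^{d/4}\delta^{3/2}\sqrt{\E f}
\]
for a universal constant $c>0$. To deduce it, note that $\delta\le1$, $k\ge d/2$,
and $k+1\le3d$. If $n\ge3dm$, then part (b) gives
\[
  r\ \ge\ \frac\delta8\Big(\frac n{3dm}\Big)^{d/4}
  \ \ge\ \delta\Big(\frac n{3\cdot8^4\,dm}\Big)^{d/4}.
\]
If $n<3dm$, then the last expression is at most $1\le r$. In either case the
stated bound holds with $c=(\log2)/(3\cdot8^4)$.
\end{remark}

\begin{remark}
The proof also applies to an arbitrary matrix
$N\colon\binom{[n]}m\times\bits^n\to[0,1]$, as in \cite[Thm.~3.1]{LRS15}. Let $D$
and $k$ be as in part (b), let $r=\rk(N)$, and suppose that
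$\E_{S,x}D(x_S)N(S,x)\le-\delta\|D\|_\infty<0$. Normalize as above, but keep the
sets with $\Tr A_S\le2r/\delta$, and put $P_S=\delta A_S/(2r)$ for them. The
discarded sets have probability at most $\delta/2$, so the kept sets contribute at
most $-\delta\|D\|_\infty/2$ to the expectation. Apply Lemma~\ref{lem:tail}(b) to
the functions $(2r/\delta)h_{S,Q}\le1$. By Jensen's inequality,
$\delta/2\le2\sqrt{(2r/\delta)\Delta(Q)}$. Theorem~\ref{thm:reduction} now gives
\[
  r^2\ \ge\ \frac{\delta^3}{128}\left(\frac n{(k+1)m}\right)^k .
\]
\end{remark}

\subsection{The sharp exponent}\label{sec:sharp}

So far we have bounded $\Tr Q(x)^2$ by $r$, although the normalized factor has
trace at most one. Keeping track of the trace doubles the exponent. Nothing else
in the paper depends on this refinement.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix an integer $t\ge0$ and put $p=(m/(m+t))^k$. We claim that for every integer
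$J\ge0$, every contraction $Q$ on a set of at least $m+Jt$ coordinates satisfies
\begin{equation}\label{eq:trace}
  \Delta(Q)\ \le\ p\,\E_x\Tr\big(Q(x)^2+4Q(x)\big)+4^{-J}r .
\end{equation}
For $J=0$ this follows from $\Delta(Q)\le r$. For $J\ge1$, apply
Lemma~\ref{lem:step}, and use the claim for $J-1$ on each $Q_T$. If $b\in[0,1]$
and $q=4b(1-b)$, then $\frac14(q^2+4q)\le4b^2+4b(1-b)=4b$. Therefore
\[
  \tfrac14\E_x\Tr(Q_T^2+4Q_T)\ \le\ 4\E_x\Tr B_T\ =\ 4\E_x\Tr Q,
\]
and \eqref{eq:trace} follows.

Now take $f$, $k$, $r$, $P_S$, and $Q$ as in the proof of
Theorem~\ref{thm:main}(a). We may assume $r\le n^k$, since otherwise there is
nothing to prove. Let $J=\lceil k\log_2n\rceil$ and $t=\lfloor(n-m)/J\rfloor$.
Then $m+t\ge n/J$ and $4^{-J}r\le n^{-k}$. Since $\Tr Q(x)\le1$, inequalities
\eqref{eq:lower} and \eqref{eq:trace} give
\[
  \frac{\tail(f)}{4r}\ \le\ 5\Big(\frac{mJ}n\Big)^k+n^{-k}
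  \ \le\ 6\Big(\frac{mJ}n\Big)^k .
\]
Thus $r\ge\frac1{24}\tail(f)\,(n/(mJ))^k$, where $k=1+d/2$ and $\tail(f)>0$.
\end{proof}

\section{The correlation polytope}\label{sec:corr}

In Theorem~\ref{thm:main}(b), the norm $\|D\|_\infty$ appears only to the first
power. A trivial bound on this norm is therefore enough, and known degree lower
bounds can be used without looking inside their proofs.

\begin{lemma}\label{lem:linear}
Let $f\colon\bits^m\to[0,1]$ and $\gamma>0$, and let $d$ be an even integer with
$\max(\deg f,\gamma m)\le d\le m$. If some degree-$d$ pseudo-density $D$ has
$\E Df\le-\e<0$, then
\[
  \rk(M_n^f)\ge\e\,2^{m-3}\qquad\text{for all }n\ge3\cdot2^{8/\gamma}m^2 .
\]
\end{lemma}

\begin{proof}
We first bound the norm, as in \cite[\S6.2]{LRS15}. Deleting the Fourier
coefficients of $D$ above degree $d$ preserves the hypotheses. If $|\alpha|\le d$,
split $\alpha$ into sets $\beta,\beta'$ of size at most $d/2$. Then
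$1\pm\chi_\alpha=\frac12(\chi_\beta\pm\chi_{\beta'})^2$, so
$|\hat D(\alpha)|\le1$. We may thus assume $\|D\|_\infty\le2^m$.

With $k=d/2+1$, we have $k\ge\gamma m/2$ and $k+1\le3m$. Theorem~\ref{thm:main}(b)
gives $\rk(M_n^f)\ge\e\,2^{-m-3}(2^{8/\gamma})^{\gamma m/4}=\e\,2^{m-3}$.
\end{proof}

We use the same two published results as \cite{LRS15}: the factorization theorem
and the degree lower bound for knapsack.

\begin{theorem}[\cite{FMPTW12,GPT13}]\label{thm:factor}
Suppose that a polytope of positive dimension has a psd lift of size $r$. For any
finite list of valid linear inequalities, the matrix of their slacks at the
vertices has psd rank at most $r$.
\end{theorem}

\begin{theorem}[\cite{Gri01a}]\label{thm:knapsack}
For every odd $m\ge3$, there is a degree-$(m-1)$ pseudo-density $D$ on $\bits^m$
with $\E_zD(z)\,(2\sum_iz_i-m)^2=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
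Let $n$ be large, and let $m$ be the largest odd integer with
$3\cdot2^{16}m^2\le n$. Define
\[
  f(z)=\frac{(2\sum_iz_i-m)^2-1}{m^2}.
\]
Since $m$ is odd, $f$ takes values in $[0,1]$. The pseudo-density of
Theorem~\ref{thm:knapsack} has $\E Df=-1/m^2$. Lemma~\ref{lem:linear}, with
$d=m-1$ and $\gamma=1/2$, gives
$\rk(M_n^f)\ge2^{m-3}/m^2=2^{\Omega(\sqrt n)}$.

Because $x_i^2=x_i$, each row $x\mapsto f(x_S)$ is an affine function of $xx^T$.
It is nonnegative at every vertex of $\corr_n$, so it is the slack of a valid
inequality. Theorem~\ref{thm:factor} completes the proof.
\end{proof}

\section{Low-degree sum-of-squares and max CSPs}\label{sec:csp}

For part (b) of Theorem~\ref{thm:csp}, we need the known degree lower bound for
\textsc{max 3-sat}.

\begin{theorem}[\cite{Gri01b,Sch08}]\label{thm:sat}
For every $s>7/8$, there is a $\gamma>0$ such that the following holds for all
large $m$. There are a \textup{\textsc{max 3-sat}} instance $\inst$ on $m$
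variables with $\max\inst\le s$, an even $d\in[\gamma m,m]$, and a degree-$d$
pseudo-density $D$ with $\E D\,\inst=1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Let $\inst\in\Pi_m$ have $\max\inst\le s$, where $m\le n$. Put $f=c-\inst$, which
takes values in $[0,1]$. For each $S$, the function $x\mapsto\inst(x_S)$ is an
instance in $\Pi_n$ with the same maximum. Every row of $M_n^f$ is therefore a sum
of squares from the span of $U$ and the constants. By \eqref{eq:subspace},
\[
  1+\dim U\ \ge\ \rk(M_n^f).
\]

For (a), the hypothesis provides an instance $\inst$ with $\sosdeg(f)\ge2k$, and
Theorem~\ref{thm:main}(a) gives $\rk(M_n^f)\ge\Omega(n^{k/2})$. For (b), take
$\inst$ from Theorem~\ref{thm:sat}, with $m$ the largest integer such that
$3\cdot2^{8/\gamma}m^2\le n$. Then $\deg f\le3$ and $\E Df=-(1-c)$, so
Lemma~\ref{lem:linear} gives $\rk(M_n^f)\ge(1-c)2^{m-3}=2^{\Omega(\sqrt n)}$.
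\end{proof}

Using Theorem~\ref{thm:sharp} in place of Theorem~\ref{thm:main}(a) raises the
bound in part (a) to $\Omega((n/\log n)^k)$.

\end{document}
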